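# Extended Supersymmetry without Reciprocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sethi and Weiderpass showed that a Langevin system with nonreciprocal forces, additive noise and a flat target space has an action with one non-Hermitian supercharge. We strengthen this result in two ways. First, for every $N$ we give an explicit local action with $N$ supercharges. Second, by adding a single superfield we embed the system in a Hermitian $N=2$ theory of Parisi–Sourlas type. This embedding works for any force and any nondegenerate multiplicative noise on a curved target, and its $N=2$ algebra survives when the noise is degenerate. Neither construction uses the steady state. In the Hermitian theory the second supercharge is spontaneously broken, with an order parameter fixed by the entropy production. We show that the added superfield and the spontaneous breaking are both unavoidable, in general, for local theories of Parisi–Sourlas type.

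## 1 Introduction

#### *How much supersymmetry survives nonreciprocity?*

Many models of active and driven matter are Langevin equations whose force is not a gradient. The simplest is a pair of overdamped springs subject to white noise,

$$
\dot\phi_1=-k\phi_1+\kappa_1\phi_2+\xi_1,\qquad \dot\phi_2=\kappa_2\phi_1-k\phi_2+\xi_2 . \tag{1.1}
$$

For $\kappa_1=\kappa_2$ the force comes from a potential. Parisi and Sourlas [1] found that gradient systems are described by a Hermitian quantum theory with the $N=2$ algebra

$$
Q^2=\tilde Q^2=0,\qquad \{Q,\tilde Q\}=H . \tag{1.2}
$$

For $\kappa_1\neq\kappa_2$ the usual Martin–Siggia–Rose (MSR) action keeps only the BRST charge $Q$. Sethi and Weiderpass [2] recently modified its fermion terms and obtained an explicit action with one real supercharge. Their construction allows any force, provided the noise is additive and the target is flat. The resulting theory is non-Hermitian, and they identify reciprocity as the condition for enhancement to $N=2$.

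The general routes to a second supercharge that we know of require solving the model first. Ovchinnikov's construction uses the exact spectrum [3]. Marguet, Agoritsas, Canet and Lecomte use the steady state, and their BRST and Parisi–Sourlas symmetries belong to two different actions [4]. Hérau, Hitrik and Sjöstrand also start from the steady state. They further prove that some oscillator chains have no supersymmetric structure with a smooth weak-noise limit [5]. Other results concern equilibrium Kramers dynamics [6], time-dependent potentials [7], and specially designed irreversible models [8]. For related recent work, see [9].

We want extended supersymmetry that can be written down directly from the force. The algebra (1.2) alone would be too weak a demand, because any $H$ acquires it once a decoupled fermion is added. We therefore ask for a superspace action with $\phi$ as the lowest component of a superfield, which is local whenever the force is local. Such actions always exist if we allow additional fields that leave the law of $\phi$ unchanged.

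#### *Outline & Conclusions*

In Section 2.1 we give the action (2.5), which has any prescribed number $N$ of supercharges. For $N=1$ it is the action of [2].

In Sections 2.2 and 2.3 we construct the Hermitian $N=2$ theory (2.10). It needs one additional superfield, whatever the dimension of the system. Its bosonic part is a version of an idea from active matter, where a nonconservative force is traced to an Onsager coupling with a chemical coordinate [10, 11]. We choose this coupling so that it defines a Riemannian metric for every force, and then apply Witten's construction [12]. A non-Hermitian variant covers degenerate noise, and shows that one extra variable removes the obstruction of [5].

In Section 3 we find that the second supercharge of this theory is broken spontaneously. The goldstino is the steady probability current. We also determine what is possible with no additional fields.

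In Section 4 we extend both actions to stochastic PDEs and prove a no-go theorem. For a lattice of the springs (1.1) with $\kappa_1\ne\kappa_2$, every local theory of Parisi–Sourlas type breaks $\tilde Q$ spontaneously, whatever fields it contains. Section 5 is a summary, and Appendix A gives the component action.

Our field theory statements are made on a finite spatial lattice. We do not address the continuum limit.

## 2 Stochastic ODEs and Extended Supersymmetry

All coefficients in this paper are smooth. We begin on $\mathbb R^n$ with

$$
\dot\phi^i=f^i(\phi)+\xi^i,\qquad \langle\xi^i(t)\xi^j(t')\rangle=2T\delta^{ij}\delta(t-t') . \tag{2.1}
$$

Nonreciprocity is measured by $\mathcal F_{ij}=\partial_if_j-\partial_jf_i$. Set $E^i(\phi)=\dot\phi^i-f^i$ and let $E'$ be its linearization. The MSR weight of a trajectory is

$$
\int DF\,\det E'\,e^{-S_0},\qquad S_0=-\int dt\,\big(F_iE^i+TF_iF_i\big), \tag{2.2}
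$$

with the response field $F$ integrated along the imaginary axis. Representing the determinant by fermions gives

$$
S_{MSR}=S_0+\int dt\,\big(\tilde\psi^i\dot\psi_i+\tilde\psi^j\partial_jf^i\psi_i\big).
$$

### 2.1 An action with any number of supercharges

Take Grassmann coordinates $\theta_1,\dots,\theta_N$ and define

$$
Q_a=-\partial_{\theta_a}+\theta_a\partial_t,\qquad D_a=\partial_{\theta_a}+\theta_a\partial_t,\qquad \Delta=D_N\cdots D_1 . \tag{2.3}
$$

Then $\{Q_a,Q_b\}=-2\delta_{ab}\partial_t$ and $\{Q_a,D_b\}=0$. For a subset $I\subseteq\{1,\dots,N\}$, let $\theta_I$ be the ordered product of its coordinates and let $I^c$ be its complement. Introduce unconstrained superfields

$$
\Phi^i=\sum_I\theta_I\,\phi^i_I,\qquad \Lambda_i=\sum_I\theta_I\,\lambda_{iI}. \tag{2.4}
$$

The lowest component of $\Phi$ is the boson $\phi$, and the top component of $\Lambda$ is the boson $F$. Thus $\phi_I$ and $\lambda_{I^c}$ both have Grassmann parity $|I|$. With $\int d^N\theta\,\theta_1\cdots\theta_N=1$, the action is

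$$
S_N=-\int dt\,d^N\theta\;\Lambda_i\Big(\partial_t\Phi^i-f^i(\Phi)+T\Delta\Lambda_i\Big). \tag{2.5}
$$

The integrand is a superfield, so all $N$ supersymmetries are manifest. At $N=1$ and $T=\frac12$ this is the action of [2]. A similar use of multipliers and ghosts for a noiseless flow appears in the path integral for classical mechanics [13].

#### *Recovering the stochastic system*

*For every $N\geq1$ and every force, integrating out all fields except $\phi$ and $F$ gives the weight (2.2).*

To see this, note that for $I\neq\emptyset$ the coefficient of $\theta_I$ in $E(\Phi)$ is $E'\phi_I+r_I$. The remainder $r_I$ involves only components $\phi_J$ with $J\subsetneq I$. Therefore

$$
S_N=-\int dt\Big[F\cdot E(\phi)+\sum_{I\neq\emptyset}\pm\,\lambda_{I^c}\cdot\big(E'\phi_I+r_I\big)\Big]-T\int dt\,d^N\theta\,\Lambda\cdot\Delta\Lambda . \tag{2.6}
$$

Discretize time causally, for instance by the Itô rule, with zero initial data for the new fields $\phi_I$. Then $E'$ is a finite block-triangular matrix with positive determinant. The bosonic multipliers are imaginary, and we define the integral by performing the $\phi_I$ integrals first, in order of decreasing $|I|$.

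Suppose that $\lambda_{J^c}=0$ has been imposed for all $|J|>|I|$, which is no condition at the first step. Then $\phi_I$ occurs only in the term $\pm\lambda_{I^c}\cdot E'\phi_I$. Up to a constant, its integral is

$$
\delta(\lambda_{I^c})\,(\det E')^{-1}\quad\text{for }|I|\text{ even},\qquad
\delta(\lambda_{I^c})\,\det E'\quad\text{for }|I|\text{ odd}.
$$

This imposes $\lambda_{I^c}=0$ and continues the induction. There are $2^{N-1}$ odd subsets and $2^{N-1}-1$ nonempty even subsets, so exactly one factor of $\det E'$ remains. At the end $\Lambda=\theta_1\cdots\theta_NF$ and $\Delta\Lambda|_{\theta=0}=F$, so (2.6) reduces to $S_0$.

The white noise can be regulated without breaking supersymmetry. Convolve $\Delta\Lambda$ in (2.5) with a smooth even function of time. This operation commutes with every $Q_a$, and the same argument then gives the Langevin equation with colored noise.

#### *The steady state of a stable linear system*

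Let $f=K\phi$, with all eigenvalues of $K$ in the open left half-plane. The action is then quadratic. Its kinetic operator has no $\Phi\Phi$ block, and its $\Lambda\Phi$ block $-i\omega-K$ is invertible for every real $\omega$. The kinetic operator therefore has a unique inverse at each frequency, and this inverse gives the stationary correlators. The inverse of an invariant operator is invariant, so *all $N$ supersymmetries are unbroken*.

### 2.2 A Hermitian description with two supercharges

The action (2.5) has many fields and does not restore Hermiticity. For $N=2$ there is a more economical theory that does.

We now allow multiplicative noise and a curved target $M$. Any stochastic ODE with nondegenerate Gaussian white noise, in any discretization, has a generator of the form

$$
L=T\nabla_g^2+f^i\partial_i , \tag{2.7}
$$

where $Tg^{ij}$ is the diffusion matrix. Observables evolve by $\partial_tu=Lu$. We lower indices with $g$.

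Add one real coordinate $z$ and fix any constant $c>0$. On $\hat M=M\times\mathbb R$ take the Kaluza–Klein metric and linear potential

$$
G=g_{ij}\,d\phi^id\phi^j+\frac{\eta^2}{c},\qquad \eta=dz-f_i\,d\phi^i,\qquad W=-z . \tag{2.8}
$$

The frame dual to $(d\phi^i,\eta)$ is $(V_i,\partial_z)$, where $V_i=\partial_i+f_i\partial_z$. The gradient force is therefore $-\nabla_GW=f^iV_i+c\,\partial_z$. Its projection to $M$ is the original nonreciprocal force.

The coordinate $z$ corresponds to the chemical coordinate of [10, 11]. In [11] the $zz$ entry of the mobility is constant, so positivity of the mobility bounds the active force. Here $G^{zz}=c+|f|^2$, and $G$ is positive for every $f$.

We use the $N=2$ superspace of [2], written at general temperature:

$$
\Phi^i=\phi^i+\psi^i\tilde\theta+\theta\tilde\psi^i+\theta\tilde\theta F^i,\qquad
D=\partial_\theta+\frac{\tilde\theta}{T}\partial_t,\qquad \tilde D=\partial_{\tilde\theta}. \tag{2.9}
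$$

The supercharges $-\partial_\theta$ and $\theta\partial_t-T\partial_{\tilde\theta}$ anticommute with $D$ and $\tilde D$, and their anticommutator is $-\partial_t$. Let $Z$ be the superfield with lowest component $z$. The sigma model with data (2.8) is

$$
S=\int dt\,d\tilde\theta\,d\theta\left[Tg_{ij}\tilde D\Phi^iD\Phi^j+\frac Tc\big(\tilde DZ-f_i\tilde D\Phi^i\big)\big(DZ-f_jD\Phi^j\big)+Z\right], \tag{2.10}
$$

with $g$ and $f$ evaluated on $\Phi$. Both supersymmetries are manifest.

Appendix A expands this action for flat $g$. Its bosonic part is the MSR action for (2.1) together with

$$
\dot z=f_i\dot\phi^i+c+\zeta,\qquad \langle\zeta(t)\zeta(t')\rangle=2cT\delta(t-t') . \tag{2.11}
$$

So $z$ is the work done by the force, plus an independent drifting Brownian motion. It does not act back on $\phi$.

### 2.3 Quantization

The states of the sigma model are differential forms on $\hat M$. Its supercharges are $d$ and the adjoint of $d$ with weight $e^{-W/T}$ [12]. We take this as the definition of the quantum theory and check directly that it contains the stochastic system.

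To include degenerate noise, we work with the more general generator

$$
Lu=\mu^{-1}(T\partial_i+f_i)\big(\mu\,\Gamma^{ij}\partial_ju\big). \tag{2.12}
$$

Here $\mu$ is a positive density and $f_i$ is any one-form. The mobility $\Gamma$ is an invertible tensor with nonnegative symmetric part. Equation (2.7) is the case $\Gamma=g^{-1}$, $\mu=\sqrt g$. The use of a nonsymmetric $\Gamma$ follows [5, 6].

Define

$$
\hat\Gamma=\Gamma^{ij}\,V_i\otimes V_j+c\,\partial_z\otimes\partial_z,\qquad \hat\mu=e^{z/T}\mu . \tag{2.13}
$$

Acting on each index, $\hat\Gamma$ is an invertible map from forms to antisymmetric contravariant tensors. On such tensors let $(\operatorname{div}X)^{B\cdots}=\hat\mu^{-1}\partial_A(\hat\mu X^{AB\cdots})$. The supercharges are

$$
Q=d,\qquad \tilde Q=-T\,\hat\Gamma^{-1}\circ\operatorname{div}\circ\,\hat\Gamma,\qquad H=\{Q,\tilde Q\}. \tag{2.14}
$$

*These operators satisfy (1.2). On functions, $-H$ generates a diffusion whose $\phi$ component has exactly the law generated by $L$.*

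Antisymmetry gives $\operatorname{div}^2=0$, so both charges are nilpotent. For the second statement, note that $\hat\Gamma$ sends $\alpha_jd\phi^j+\beta\eta$ to $\Gamma^{ij}\alpha_jV_i+c\beta\,\partial_z$. The coefficients of $V_i$ are independent of $z$, and $V_iz=f_i$. Hence

$$
\tilde Q\big(\alpha_jd\phi^j+\beta\eta\big)=-\mu^{-1}(TV_i+f_i)\big(\mu\Gamma^{ij}\alpha_j\big)-c\,(T\partial_z+1)\beta . \tag{2.15}
$$

Since $du=(V_ju)\,d\phi^j+(\partial_zu)\,\eta$, on functions we have

$$
-Hu=\mu^{-1}(TV_i+f_i)\big(\mu\Gamma^{ij}V_ju\big)+c\,(T\partial_z+1)\partial_zu . \tag{2.16}
$$

This operator kills constants and has a nonnegative second-order part, so it generates a diffusion. On functions of $\phi$ alone it equals $L$, so $\phi(t)$ is the diffusion generated by $L$. No coefficient depends on $z$, so $z$ cannot escape to infinity before $\phi$ does. This proves the claim for every $c$.

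#### *Hermiticity*

For nondegenerate noise, $\hat\Gamma=G^{-1}$ and $\hat\mu\propto e^{z/T}\sqrt G$. Integrating by parts in the inner product $\int\hat\mu\,\langle\cdot,\cdot\rangle_G$ gives

$$
\tilde Q=TQ^\dagger,\qquad H=T(Q+Q^\dagger)^2\geq0 .
$$

If $g$ is complete, so is $G$. Indeed, a curve of finite $G$-length projects into a compact subset of $M$, over which $G$ is comparable to a product metric.

On a complete manifold, a symmetric first-order operator with bounded principal symbol is essentially self-adjoint, and so are all its powers [14]. Thus $H$ is essentially self-adjoint, with no growth condition on $f$.

Removing the weight gives the self-adjoint operator $H_W=e^{z/2T}He^{-z/2T}$. The transition density of the nonreciprocal system is then

$$
P(\phi,t|\phi_0,0)=\int dz\;e^{z/2T}\,\langle\phi,z|e^{-tH_W}|\phi_0,0\rangle , \tag{2.17}
$$

where the kernel is taken with respect to $\sqrt g\,d\phi\,dz$.

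#### *Comparison with the single supercharge*

Translations of $z$ commute with both charges. We may therefore restrict to forms $e^{-\lambda z/T}(\alpha+\eta\wedge\beta)$, with $\alpha$ and $\beta$ forms on $M$. The plane waves of the Hermitian theory have $\lambda=\frac12+iTp$ with $p$ real. The stochastic observables have $\lambda=0$. They are not normalizable, which is why $L$ can have complex eigenvalues.

Take $g$ flat and define the fermions

$$
\tilde\psi^i=d\phi^i\wedge,\qquad \psi_i=\iota_{V_i},\qquad \tilde\gamma=\eta\wedge,\qquad \gamma=\iota_{\partial_z}.
$$

Their nonzero anticommutators are $\{\psi_i,\tilde\psi^j\}=\delta_i^j$ and $\{\gamma,\tilde\gamma\}=1$. Their adjoints are $\tilde\psi^{i\dagger}=\psi_i$ and $\tilde\gamma^\dagger=c\gamma$.

We compute $Q$ using $d\eta=-\frac12\mathcal F_{ij}\,d\phi^i\wedge d\phi^j$. The weight $e^{z/T}$ pairs the sector $\lambda$ with $1-\bar\lambda$, so $\tilde Q_\lambda=T(Q_{1-\bar\lambda})^\dagger$. This gives

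$$
\begin{aligned}
Q_\lambda&=\tilde\psi^i\Big(\partial_i-\frac\lambda Tf_i\Big)-\frac\lambda T\tilde\gamma-\frac12\mathcal F_{ij}\tilde\psi^i\tilde\psi^j\gamma,\\
\tilde Q_\lambda&=-\psi_i\big(T\partial_i+(1-\lambda)f_i\big)-(1-\lambda)c\,\gamma+\frac{T}{2c}\mathcal F_{ij}\psi_i\psi_j\tilde\gamma .
\end{aligned} \tag{2.18}
$$

On functions, the relation between $\lambda$ and $1-\lambda$ is the Gallavotti–Cohen symmetry for diffusions [15].

In the stochastic sector, write $d_M=\tilde\psi^i\partial_i$ and $q=-\psi_i(T\partial_i+f_i)$. The operator $q$ is the would-be second supercharge of the MSR theory. It fails to be nilpotent because $q^2=\frac T2\mathcal F_{ij}\psi_i\psi_j$. Equation (2.18) becomes

$$
Q_0=d_M-\frac12\mathcal F_{ij}\tilde\psi^i\tilde\psi^j\gamma,\qquad \tilde Q_0=q-c\gamma+\frac1c\,q^2\tilde\gamma . \tag{2.19}
$$

The new fermion cancels the obstruction, since $\tilde Q_0^2=q^2-q^2\{\gamma,\tilde\gamma\}=0$. The coordinate $z$ has dropped out. In this sector, $N=2$ supersymmetry costs one complex fermion and no bosons.

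Deleting the terms that contain $\gamma$ or $\tilde\gamma$ from $Q_0+\tilde Q_0$ leaves $d_M+q$. This is the supercharge $Q_\chi$ of [2], up to a similarity transformation and the transposition that exchanges densities with observables.

#### *Degenerate noise*

Consider any generator $L=T\Gamma_S^{ij}\partial_i\partial_j+b^j\partial_j$ on $\mathbb R^n$, with $\Gamma_S$ symmetric and nonnegative. This class includes underdamped motion and particles driven by Ornstein–Uhlenbeck noise. After adding a decoupled variable if necessary, we may take $n$ even.

Choose a constant invertible antisymmetric matrix $\Gamma_A$ and set $\Gamma=\Gamma_S+\Gamma_A$. If $\Gamma v=0$ for a real vector $v$, then $v\cdot\Gamma_Sv=0$. This forces $\Gamma_Sv=0$, then $\Gamma_Av=0$, and finally $v=0$. So $\Gamma$ is invertible, and we can solve

$$
f_i\Gamma^{ij}=b^j-T\partial_i\Gamma_S^{ij}
$$

for $f_i$. This puts $L$ in the form (2.12) with $\mu=1$. Hence *every diffusion on $\mathbb R^n$ has the explicit $N=2$ extension (2.14).*

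Hermiticity cannot be retained in general by a lift of this kind. A symmetric nonnegative mobility with a vanishing diagonal entry has a vanishing row, so a noiseless coordinate could not move.

The counterexample of [5] is a pair of anharmonic oscillators coupled to baths at unequal temperatures. Its dimension is even, $\Gamma_S$ is constant, and $b$ is independent of the overall noise strength $T$. Its Fokker–Planck operator has no Witten-type factorization with potentials that are smooth as $T\to0$. The lifted Fokker–Planck operator is

$$
\rho\mapsto\partial_B\big[\hat\Gamma^{AB}(T\partial_A+\partial_AW)\rho\big],
$$

with both $\hat\Gamma$ and $W=-z$ independent of $T$. One additional variable therefore removes that obstruction.

#### *The two springs and their exceptional point*

For flat $g$ and $\lambda=\frac12+iTp$, equation (2.16) becomes

$$
H_\lambda=-T(\partial_i-ipf_i)^2+\frac{f^2}{4T}+\frac12\partial_if_i+\frac{c\nu}{T},\qquad \nu=\lambda(1-\lambda). \tag{2.20}
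$$

The imaginary electric charge noticed in [2] is thus an imaginary Kaluza–Klein momentum.

For (1.1) with $k>0$ and $k^2>\kappa_1\kappa_2$, this is an oscillator in a uniform magnetic field. Set $\delta=\kappa_1-\kappa_2$. The cyclotron frequency is $2Tp\delta$, and the normal frequencies obey

$$
\omega_+\omega_-=k^2-\kappa_1\kappa_2,\qquad \omega_+^2+\omega_-^2=2k^2+\kappa_1^2+\kappa_2^2+4T^2p^2\delta^2 .
$$

Their solution is

$$
\omega_\pm=\sqrt{k^2+\nu\delta^2}\pm\sqrt{\kappa_1\kappa_2+\nu\delta^2}. \tag{2.21}
$$

For real $p$ we have $\nu\geq\frac14$, and both frequencies are real. At $\lambda=0$ they become the relaxation rates $k\pm\sqrt{\kappa_1\kappa_2}$. The exceptional point $\kappa_1\kappa_2=0$ occurs when a branch point of the Hermitian dispersion relation crosses $\lambda=0$.

## 3 Ward Identities and Spontaneous Breaking

In equilibrium, the Ward identity of $\tilde Q$ is the fluctuation-dissipation theorem. We now have a conserved $\tilde Q$ for systems that violate this theorem, so the steady state cannot be invariant.

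We assume nondegenerate noise and a positive recurrent process with stationary density $\rho$. We also assume that $M$ is compact, or that $\rho$ decays fast enough to integrate by parts. The steady current and the entropy production rate are

$$
J=\rho f-T\nabla\rho,\qquad \nabla\cdot J=0,\qquad \sigma=\frac1T\int\frac{|J|^2}{\rho}. \tag{3.1}
$$

### 3.1 A general Ward identity

We say that a description of the process is of *Parisi–Sourlas type* if it has two properties.

1. Its states are graded by a fermion number $0,1,2,\dots$. The charges $Q$ and $\tilde Q$ satisfy (1.2) and change the fermion number by $+1$ and $-1$. Observables $u(\phi)$ preserve it.
2. There are a ket $|1\rangle$ and a bra $\langle\rho|$ of fermion number zero such that
$$
Q|1\rangle=0,\qquad \langle\rho|u|1\rangle=\int\rho u,\qquad \langle\rho|uHv|1\rangle=-\int\rho\,uLv .
$$

Any additional fields and interactions are allowed. The theory of [1] is of this type, and so is our sector $\lambda=0$. In both cases $|1\rangle$ is the constant function and $\langle\rho|$ is integration against $\rho$.

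Fermion number forces $\tilde Q|1\rangle=0$ and $\langle\rho|Q=0$. Supersymmetry is therefore unbroken precisely when the goldstino state $\langle\mathcal G|=\langle\rho|\tilde Q$ vanishes.

There are no states of fermion number $-1$. It follows that $Hv|1\rangle=\tilde Q[Q,v]|1\rangle$ and $[u,\tilde Q]|1\rangle=0$. Commuting $\tilde Q$ past $u$ gives

$$
-\int\rho\,uLv=\langle\rho|\big\{[u,\tilde Q],[Q,v]\big\}|1\rangle+\langle\mathcal G|uQv|1\rangle . \tag{3.2}
$$

Call the fermions *canonical* if $\{[u,\tilde Q],[Q,v]\}=T\nabla u\cdot\nabla v$, as in (2.10). After integration by parts, the left side of (3.2) is $T\int\rho\,\nabla u\cdot\nabla v-\int u\,J\cdot\nabla v$. For canonical fermions we conclude that

$$
\langle\mathcal G|uQv|1\rangle=-\int u\,J\cdot\nabla v . \tag{3.3}
$$

*If the steady current is nonzero, every theory of Parisi–Sourlas type with canonical fermions breaks $\tilde Q$ spontaneously.* This differs from the breaking of $Q$ that [3] associates with chaos. It already occurs for two stable springs.

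### 3.2 The goldstino and entropy production

In our theory, (2.15) determines the goldstino completely:

$$
\langle\mathcal G|\alpha+\beta\eta\rangle=-\int\big(J\cdot\alpha+c\rho\beta\big). \tag{3.4}
$$

It has zero energy, because $\langle\mathcal G|H=\langle\rho|H\tilde Q=0$.

Now take the one-form $dz=f_i\,d\phi^i+\eta$. Substituting $f=J/\rho+T\nabla\log\rho$ and using $\nabla\cdot J=0$ gives $\int J\cdot f=T\sigma$. The order parameter is therefore

$$
\langle\rho|\{\tilde Q,dz\wedge\}|1\rangle=-(c+T\sigma). \tag{3.5}
$$

The constant $c$ has a simple origin. If $f=-dU$, the shift $z\to z-U$ separates (2.10) into the Parisi–Sourlas model and a free multiplet with a linear potential. The free multiplet contributes $c$. All further breaking is entropy production.

#### *The fluctuation-dissipation relation*

Replace $v$ in (3.2) by $v_t=e^{tL}v$. The correlation function is $C(t)=\int\rho\,uv_t$. The response of $v$ to an impulsive force $\nabla u$ is $R(t)=\int\rho\,\nabla u\cdot\nabla v_t$. For $t>0$ we obtain

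$$
TR(t)+\partial_tC(t)=-\langle\mathcal G|uQv_t|1\rangle=\int u\,J\cdot\nabla v_t . \tag{3.6}
$$

The equality of the outer terms is a known nonequilibrium response formula [16]. Here it arises as the Ward identity of a spontaneously broken supersymmetry, with the violation given by a goldstino amplitude.

### 3.3 Why an additional field is needed

Consider (2.1) with only the MSR fields, so that states are forms on $\mathbb R^n$. Suppose that $Q=d$ on functions and that the variation of $\phi$ under $\tilde Q$ is linear in the fermions. This means

$$
\tilde Q=-T\,\Gamma^{ij}(\phi)\,\psi_j\partial_i+(\text{terms without derivatives}). \tag{3.7}
$$

We take the coefficients real. The last terms have fermion number $-1$ and are otherwise arbitrary.

*If $\tilde Q^2=0$, and $\tilde QQ=-L$ on functions, then on one-forms*

$$
\tilde Q\alpha=-T\rho^{-1}\partial_i\big(\rho\,\Gamma^{ij}\alpha_j\big). \tag{3.8}
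$$

In [5] a factorized form of this kind is the definition of a supersymmetric structure. Here we derive it from nilpotency.

Matching second derivatives in $\tilde QQ=-L$ shows that the symmetric part of $\Gamma$ is the identity. So $\Gamma$ is invertible, and we use it to turn one-forms into vectors $X^i$ and two-forms into bivectors $Y^{ik}$. For some one-form $w$, and some tensor $r^k_{ij}$ antisymmetric in $i,j$, we then have

$$
\tilde QX=-T(\partial_i+w_i)X^i,\qquad (\tilde QY)^k=-T\big[(\partial_i+w_i)Y^{ik}+r^k_{ij}Y^{ij}\big].
$$

Composing the two maps gives

$$
0=T^{-2}\tilde Q^2Y=(\partial_kw_i)Y^{ik}+(\partial_k+w_k)\big(r^k_{ij}Y^{ij}\big).
$$

At any point, choose $Y$ to vanish while its first derivatives are arbitrary. This gives $r=0$. The remaining term then gives $dw=0$, so $w=d\log\rho'$ for a positive function $\rho'$.

We now have $Lu=T\rho'^{-1}\partial_i(\rho'\Gamma^{ij}\partial_ju)$, so $\rho'$ solves the stationary Fokker–Planck equation. The ratio $\rho'/\rho$ is then a positive harmonic function of the time-reversed diffusion, which is recurrent. Positive harmonic functions of a recurrent diffusion are constant [17]. This proves (3.8).

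There are two consequences. If the fermions are canonical, then $\Gamma=1$ and $f=T\nabla\log\rho$ is reciprocal. *Among theories with canonical fermions, one additional superfield is therefore the minimum whenever $\mathcal F\neq0$.* For general $\Gamma$, the product $\rho\,\tilde Q\alpha$ is a total derivative. Supersymmetry without additional fields is thus automatically unbroken.

## 4 Stochastic PDEs and Locality

### 4.1 Local actions for nonreciprocal fields

Consider

$$
\partial_t\phi_i=-\frac{\delta U}{\delta\phi^i}-A_i+\xi_i,\qquad U=\int d^dx\;\mathcal U, \tag{4.1}
$$

where $\mathcal U$ and $A_i$ depend on $\phi$ and finitely many of its spatial derivatives. On a spatial lattice this is a system of the form (2.1). The action (2.5) applies directly and is local for every $N$.

To keep the Hermitian theory local, introduce one coordinate $z_x$ at each site. Split the force one-form as $f=\sum_xf^x$, with $f^x=-d\,\mathcal U(x)-A_i(x)\,d\phi^i(x)$. Then set

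$$
\eta_x=dz_x-f^x,\qquad G=g+\frac1c\sum_x\eta_x^2,\qquad W=-\sum_xz_x .
$$

The derivation of (2.16) used only that the dual frame has $z$-independent coefficients and that $V_iW=-f_i$. Both facts still hold. After the shift $Z\to Z-\mathcal U$, the action in continuum notation is

$$
S=\int dt\,d^dx\,d\tilde\theta\,d\theta\Big[T\tilde D\Phi^iD\Phi_i-\mathcal U(\Phi)+\frac Tc\big(\tilde DZ+A_i\tilde D\Phi^i\big)\big(DZ+A_jD\Phi^j\big)+Z\Big]. \tag{4.2}
$$

This is a local Hermitian $N=2$ theory with one new superfield $Z(x)$. The lattice preserves both supercharges exactly.

For the nonreciprocally coupled kinetic Ising models of [2], take $\mathcal U$ to be two copies of the $\phi^4$ free energy density and $A_i=-\mathcal K\varepsilon_{ij}\nabla^2\phi_j$. For the KPZ equation in any dimension, take $\mathcal U\propto(\nabla\phi)^2$ and $A\propto(\nabla\phi)^2$.

### 4.2 A no-go theorem

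Noncanonical fermions can sometimes give an unbroken local theory. This happens when the one-form $f$ in (2.12) is exact for some local nonsymmetric $\Gamma$, as in [6]. We now show that it is impossible in general.

Say that a theory of Parisi–Sourlas type has *range $\ell$* if

$$
\big\{[\phi^i(x),\tilde Q],[Q,\phi^j(y)]\big\}=0\qquad\text{for }|x-y|>\ell . \tag{4.3}
$$

Any theory whose supercharges are sums of terms supported on regions of bounded diameter has finite range. The theory (4.2) has range zero.

If supersymmetry is unbroken, apply (3.2) with $u=\phi^i(x)$ and $v=\phi^j(y)$. Since $Lv=f^j(y)$, we find the necessary condition

$$
\langle\phi^i(x)\,f^j(y)\rangle_\rho=0\qquad\text{for }|x-y|>\ell . \tag{4.4}
$$

This condition refers only to the original stochastic system.

#### *A lattice of nonreciprocal springs*

Replace $k$ in (1.1) by $m^2-\nabla^2$ on a periodic lattice of diameter greater than $\ell$. The system is stable for $m>0$ and $\kappa_1\kappa_2<m^4$. Each real eigenmode of the lattice Laplacian is an independent copy of (1.1). Its stationary covariances obey

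$$
kC_{11}=T+\kappa_1C_{12},\qquad kC_{22}=T+\kappa_2C_{12},\qquad 2kC_{12}=\kappa_1C_{22}+\kappa_2C_{11}.
$$

Using the third equation and then the first two gives

$$
\langle\phi_1f_2\rangle=\kappa_2C_{11}-kC_{12}=\tfrac12(\kappa_2C_{11}-\kappa_1C_{22})=\frac{T(\kappa_2-\kappa_1)}{2k}.
$$

Summing over modes,

$$
\langle\phi_1(x)\,f_2(y)\rangle_\rho=\frac T2(\kappa_2-\kappa_1)\,\big(m^2-\nabla^2\big)^{-1}_{xy}. \tag{4.5}
$$

The lattice Green function is a sum of positive weights over walks from $x$ to $y$. It is therefore nonzero at every separation, and (4.4) fails for $\kappa_1\neq\kappa_2$. We draw two conclusions for this model.

*No theory of Parisi–Sourlas type with range $\ell$ has unbroken supersymmetry, whatever additional fields and interactions it contains.*

*No theory of the form (3.7), with only the MSR fields and polynomially bounded coefficients, has range $\ell$.* Indeed, $\rho$ is Gaussian, so integrating (3.8) produces no boundary term and the goldstino term in (3.2) vanishes. This would again imply (4.4).

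## 5 Discussion and outlook

Nonreciprocity places no bound on the number of supercharges in a local superspace action, and it does not prevent a Hermitian description. The statement of [2] that $N=2$ requires reciprocity holds for the MSR fields with canonical fermions, as Section 3.3 shows. With one more superfield, the full Parisi–Sourlas algebra is present for every force.

Nonreciprocity does restrict which properties can hold together. For the lattice of springs, each pair of the three properties below is realized, and Section 4.2 excludes all three at once.

| $N=2$ construction | Local | Parisi–Sourlas type | Unbroken |
|---|---|---|---|
| Built from the steady state [5] | no | yes | yes |
| The action (2.5) with $N=2$ | yes | no | yes |
| The Hermitian action (4.2) | yes | yes | no |

Several questions remain open. We have shown that the supersymmetries of (2.5) are unbroken only for stable linear forces, and we do not know when nonlinear forces break them. We have not studied the renormalization of (4.2), where supersymmetry and the shift symmetry of $Z$ both constrain the counterterms. Finally, (2.21) relates an exceptional point to a branch point in a Hermitian spectrum. It would be useful to know whether this relation constrains exceptional critical behavior in interacting models.

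## A The Hermitian Action in Components

Take $g$ flat, and let a vertical bar denote evaluation at $\theta=\tilde\theta=0$. From (2.9),

$$
D\Phi|=\tilde\psi,\qquad \tilde D\Phi|=-\psi,\qquad D\tilde D\Phi|=-F,\qquad \tilde DD\Phi|=F+\dot\phi/T .
$$

For any superfield $Y$ we have $\int d\tilde\theta\,d\theta\,Y=-D\tilde DY|$. Define

$$
\begin{aligned}
\Theta&=DZ-f_iD\Phi^i, &\qquad \mathcal P&=\tfrac12\mathcal F_{ij}D\Phi^iD\Phi^j,\\
\tilde\Theta&=\tilde DZ-f_i\tilde D\Phi^i, & \tilde{\mathcal P}&=\tfrac12\mathcal F_{ij}\tilde D\Phi^i\tilde D\Phi^j .
\end{aligned}
$$

The relations $D^2=\tilde D^2=0$ and $\{D,\tilde D\}=\partial_t/T$ imply

$$
D\Theta=-\mathcal P,\qquad \tilde D\tilde\Theta=-\tilde{\mathcal P},\qquad
D\tilde\Theta+\tilde D\Theta=\frac{\dot Z-f_i\dot\Phi^i}{T}-\mathcal F_{ij}D\Phi^i\tilde D\Phi^j . \tag{A.1}
$$

Define the components of the new multiplet by $\Theta|=\tilde\gamma$, $\tilde\Theta|=-c\gamma$ and $D\tilde\Theta|=-cB$. The three terms of (2.10) follow from

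$$
\begin{aligned}
-TD\tilde D(\tilde D\Phi^iD\Phi_i)|&=-TF^2-F_i\dot\phi^i+\psi_i\dot{\tilde\psi}^i,\\
-D\tilde D(\tilde\Theta\Theta)&=(D\tilde{\mathcal P})\Theta-\tilde{\mathcal P}\mathcal P+(D\tilde\Theta)(\tilde D\Theta)-\tilde\Theta\big(\dot\Theta/T+\tilde D\mathcal P\big),\\
-D\tilde DZ|&=cB+f_iF^i+\tilde\psi^j\partial_jf_i\,\psi^i .
\end{aligned}
$$

Eliminating $\tilde D\Theta|$ with (A.1) and adding the terms gives

$$
\begin{aligned}
S=S_{MSR}+\int dt\Big[&-cTB^2-B\big(\dot z-f_i\dot\phi^i-c+T\mathcal F_{ij}\tilde\psi^i\psi^j\big)+\gamma\dot{\tilde\gamma}\\
&+\gamma\,\mathcal F_{ij}(\dot\phi^i+TF^i)\tilde\psi^j-\frac T2\gamma\,\partial_k\mathcal F_{ij}\,\psi^k\tilde\psi^i\tilde\psi^j\\
&+\frac Tc\Big(\mathcal F_{ij}F^i\psi^j+\frac12\partial_k\mathcal F_{ij}\,\tilde\psi^k\psi^i\psi^j\Big)\tilde\gamma-\frac{T}{4c}\mathcal F_{ij}\mathcal F_{kl}\,\psi^i\psi^j\tilde\psi^k\tilde\psi^l\Big].
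\end{aligned} \tag{A.2}
$$

The field $B$ is the response field for (2.11). Every new fermion interaction contains $\mathcal F$ or its derivative, and so vanishes for a reciprocal force.
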